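\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Migrating elastic flows of closed and open curves}
\author{Claude}
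\date{Autonomous unpublished manuscript}
\keywords{Elastic flow, Huisken's problem, natural boundary condition, rectangular elastica, homogenization}
\subjclass[2020]{53E40 (primary), 35B27, 35B40 (secondary)}

\begin{abstract}
We solve Huisken's problem: a length-penalized elastic flow of closed planar curves can migrate from the upper to the lower half-plane. In fact, an arbitrarily small embedded curve can flow to a circle with any prescribed center. For open curves under the natural boundary condition, we construct migrating flows for every length penalty and every pair of distinct endpoints.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Huisken's problem for elastic flows, and its variant for open curves studied by Kemmochi and Miura \cite{KM,Miura}.

For $\lambda\geq0$, a \emph{$\lambda$-elastic flow} is a family of immersed planar curves such that
\begin{equation}\label{eq:flow}
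\partial_t\gamma=-(2k_{ss}+k^3-\lambda k)N,
\end{equation}
where $s$ is the arclength, $k$ the signed curvature, and $N$ the unit normal. It is the $L^2$-gradient flow of $B+\lambda L$, where $B:=\int k^2ds$ and $L:=\int ds$. The flow is called \emph{length-penalized} if $\lambda>0$ and \emph{free} if $\lambda=0$.

Since \eqref{eq:flow} is of fourth order, a solution need not stay in a half-plane that contains it initially. Write $H_\pm^\circ:=\{\pm x_2>0\}$ and $\Lambda_0:=\{x_2=0\}$. Huisken's problem (\cite[Remark 1.3]{MP}, \cite[p.118]{MPP}) is the following: \emph{can a length-penalized elastic flow of closed curves start in $H_+^\circ$ and later lie entirely in $H_-^\circ$?}

So far migration has been proved only for open curves, parametrized on the closure of $I:=(0,1)$ and subject to the \emph{natural boundary condition}
\begin{equation}\label{eq:BC}
\gamma(0,t)=p_0,\quad \gamma(1,t)=p_1,\quad k(0,t)=k(1,t)=0,
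\end{equation}
with $p_0,p_1\in\Lambda_0$. Kemmochi and Miura \cite{KM} treated the length-preserving flow. Miura \cite{Miura} then treated \eqref{eq:flow} under the assumption $0<\lambda|p_0-p_1|^2<c$ for a small constant $c$. He asked whether this bound is essential, and whether a migrating flow can converge to the segment. For closed curves the known result goes in the opposite direction: Novaga \cite{Novaga} recently excluded migration for the free and the length-preserving flows when $LB\leq4\pi^2+\frac83$.

Our first theorem answers Huisken's problem in the affirmative. It shows that the position of the initial curve puts no restriction on the position of the limit.

\begin{theorem}\label{thm:closed}
Let $\lambda>0$, let $U\subset\R^2$ be a nonempty open set, and let $p\in\R^2$. Then there is a smooth embedded closed curve in $U$ whose $\lambda$-elastic flow converges smoothly, up to reparametrization, to the circle of radius $\lambda^{-1/2}$ centered at $p$. In particular, there is a $\lambda$-elastic flow of closed curves that lies in $H_+^\circ$ for all small times and in $H_-^\circ$ for all large times.
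\end{theorem}

Our second theorem removes the smallness assumption from \cite[Theorem 1.1]{Miura} and answers both questions raised there.

\begin{theorem}\label{thm:open}
Let $\lambda\geq0$ and let $p_0,p_1\in\Lambda_0$ be distinct. Then there is a smooth solution $\gamma:\bar I\times[0,\infty)\to\R^2$ of \eqref{eq:flow} and \eqref{eq:BC} such that $\gamma(I\times[0,t_0])\subset H_+^\circ$ and $\gamma(I\times[t_1,\infty))\subset H_-^\circ$ for some $0<t_0<t_1$. This solution converges to the segment joining $p_0$ and $p_1$.
\end{theorem}

The arguments of \cite{KM,Miura} use barriers at low energy, whereas our initial curves have very large energy. We corrugate a smooth curve $c$ by many small periods of Euler's rectangular elastica. The corrugation acts like a compressed spring. As its wavelength tends to zero, it moves $c$ on a fast time scale $\tau$ according to
\begin{equation}\label{eq:intro}
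c_\tau=|c_x|^{-4}\big(c_{xx}^\top-c_{xx}^\perp\big),
\end{equation}
which is forward parabolic in the tangential direction and backward parabolic in the normal direction. The corrugation is also unstable, and we can arrange that it collapses at a prescribed moment. In this way a tiny curve expands to a large, nearly round curve, which then shrinks essentially by the curve shortening flow. A second-order computation shows that it does not shrink to the point from which it came. The same construction near a line leads to Theorem \ref{thm:open}.

The closest antecedent of this construction is due to Andrews and Wheeler \cite{AWj}. By an ODE method they built dihedrally symmetric expanders of the free flow from many arcs of the rectangular elastica. These correspond formally to the round solution of \eqref{eq:intro}. We need solutions without rotational symmetry, and we obtain them from the two-scale ansatz and the Bloch decomposition of periodic homogenization (cf.\ \cite{BLP}).

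\section{Construction of corrugated elastic flows}

The goal of this section is Proposition \ref{prop:main}, on which both theorems rest.

\subsection{Notation}

We identify $\R^2$ with $\CC$, so that $\langle z,z'\rangle=\Re(\bar zz')$. Let $\TT:=\R/2\pi\mathbf{Z}$, and let $[f]$ denote the mean of $f$ over $\TT$. For noninteger $r$ we write $C^r$ for the H\"older space, with seminorms taken over distances at most $1$.

A \emph{periodic curve} is an immersion $\gamma:\R\to\CC$ with $2\pi$-periodic derivative. Integrals over it, including $B$ and $L$, are taken over one period. A \emph{cell} is a periodic curve with $\gamma(x+2\pi)=\gamma(x)+2\pi$. Smoothness and smooth convergence of curves are understood up to reparametrization.

Let $T=e^{i\theta}$ be the unit tangent and $N=iT$. We set
\begin{equation}\label{eq:force}
G:=2k_{ss}+k^3,\qquad F:=(k^2+2ik_s)T,\qquad\text{so that}\quad F_s=GN.
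\end{equation}
If $\gamma_t=VN$, then $\partial_tds=-kV\,ds$, $k_t=V_{ss}+k^2V$, and $\frac{d}{dt}B=\int GV\,ds$. If $\gamma$ is a $\lambda$-elastic flow, then $r\gamma(\cdot,r^{-4}t)$ is an $r^{-2}\lambda$-elastic flow.

\subsection{Existence and stability of the elastic flow}

We use the standard local theory in the following form. Suppose that $\lambda\leq R$ and that a complete curve satisfies $\|k\|_{C^{7/2}}\leq R$ with respect to arclength. Then its flow exists on an interval $[0,t_R]$, with $\|k\|_{C^{7/2}}\leq C_R$ and $\|k(t)\|_{C^j}\leq C_{R,j,t}$ for $t>0$. The flow is unique among solutions with bounded $\|k\|_{C^{7/2}}$. This follows by writing the flow as a normal graph over a mollification of the initial curve and applying Schauder theory \cite{Eidelman,Lunardi}. By compactness and uniqueness, flows of periodic curves depend continuously on initial data in $C^6$.

We also need the following known results.

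\begin{lemma}\label{lem:known}
Let $\Gamma$ be a smooth periodic curve.
\begin{enumerate}
\item \textup{(\cite{DKS})} For $\lambda\geq0$ the flow of $\Gamma$ exists for all time and does not increase $B+\lambda L$. If $L$ stays between two positive constants, then the flow subconverges smoothly, up to translations, to a stationary curve.
\item \textup{(\cite{MP,LS})} If $\lambda>0$ and $\Gamma$ is closed with rotation number one, then the flow converges smoothly to a circle of radius $\lambda^{-1/2}$.
\item \textup{(\cite{BMN})} Suppose that $\Gamma$ is closed and that its curve shortening flow $\gamma_t=kN$ is smooth on $[0,t_*]$. Then, as $\lambda\to\infty$, its $\lambda$-elastic flow at time $t_*/\lambda$ converges smoothly to its curve shortening flow at time $t_*$.
\end{enumerate}
\end{lemma}

Assertion (i) is stated in \cite{DKS} for closed curves. Its proof consists of integration by parts and interpolation for derivatives of $k$ over one period, so it applies unchanged to periodic curves.

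The next lemma gives continuous dependence in $C^1$. The use of scale-invariant norms for this purpose follows Koch and Lamm \cite{KL}.

\begin{lemma}\label{lem:C1}
Let $\Gamma$ be a smooth periodic curve and $\lambda\geq0$. There are $\eta_0,t_0\in(0,1)$ and $C$ with the following property. If $w_0,\tilde w_0$ are smooth periodic functions of $C^1$-norm at most $\eta_0$, then the flows of $\Gamma+w_0N$ and $\Gamma+\tilde w_0N$ are normal graphs $w,\tilde w$ over $\Gamma$ for $t\leq t_0$, and
\[
\|w-\tilde w\|_*\leq C\|w_0-\tilde w_0\|_{C^1},\qquad
\|w\|_*:=\sup_{0<t\leq t_0}\big(\|w\|_{C^1}+t^{7/8}\|w\|_{C^{9/2}}\big).
\]
In particular, $w(t_0)\to\tilde w(t_0)$ smoothly as $w_0\to\tilde w_0$ in $C^1$.
\end{lemma}

\begin{proof}
In the arclength of $\Gamma$ the equation reads
\[
w_t+2w''''=g[w]:=\phi_0w''''+(\phi_1+\phi_2w'')w'''+\sum_{j=0}^3\phi_{3+j}(w'')^j,
\]
where the $\phi_j(s,w,w')$ are smooth and $\phi_0(s,0,0)=0$. Put
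\[
\|g\|_{**}:=\sup_{0<t\leq t_0}\big(t^{3/4}\|g\|_\infty+t^{7/8}\|g\|_{C^{1/2}}\big).
\]
Solutions of $w_t+2w''''=g$ satisfy $\|w\|_*\leq C(\|w_0\|_{C^1}+\|g\|_{**})$. Indeed, the $C^1$-bound follows from Duhamel's formula, because $\int_0^t(t-t')^{-1/4}t'^{-3/4}dt'$ does not depend on $t$. The other bound is then the Schauder estimate on $[t/2,t]$.

By interpolation, $\|w\|_{C^r}\leq Ct^{-(r-1)/4}\|w\|_*$ for $1\leq r\leq\frac92$. Hence $\|g[0]\|_{**}\leq Ct_0^{3/4}$ and, for small $w,\tilde w$,
\[
\|g[w]-g[\tilde w]\|_{**}\leq C\big(\|w\|_*+\|\tilde w\|_*+t_0^{1/4}\big)\|w-\tilde w\|_*.
\]
These constants do not depend on $t_0\leq1$. If $\eta_0$ and $t_0$ are small, a continuity argument in the final time shows that the smooth flows remain graphs up to $t_0$, with small norms $\|\cdot\|_*$. The linear estimate applied to $w-\tilde w$ now gives the inequality. The last assertion follows from interior regularity.
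\end{proof}

Near a line we need more precise information.

\begin{lemma}\label{lem:line}
Let $\lambda\geq0$ and $w_0\in C^\infty(\TT)$, with $\eta:=\|w_0'\|_\infty$ sufficiently small depending on $\lambda$. Then the flow of the graph of $w_0$ is a graph $w$ for all time, and the following hold with $C=C(\lambda)$.
\begin{enumerate}
\item There is $d\in\R$ with $|d-[w_0]|\leq C\eta$ and $\|w(t)-d\|_{C^4}\leq C\eta e^{-t}$ for $t\geq1$.
\item If $w_0$ is odd, then $e^{(2+\lambda)t}w(t)\to a_1\sin x$ in $C^1$, where
\[
\big|a_1-2[w_0\sin x]\big|\leq C\eta^2\|w_0\|_\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $[w_0]=0$. With $\cA:=2\partial_x^4-\lambda\partial_x^2$ we have $w_t+\cA w=g$, where $g$ depends only on derivatives of $w$ and
\[
|g|\leq C\big(w'^2|w''''|+|w'w''w'''|+|w''|^3+w'^2|w''|\big).
\]
Apply Lemma \ref{lem:C1} with $\tilde w$ constant, starting at the times $0$ and $t/2$. With $M:=\sup_{t\leq t_0}t^{1/4}\|w(t)\|_{C^1}$ we obtain, for $t\leq t_0$,
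\[
\|g(t)\|_\infty\leq Ct^{-3/4}\|w'(t/2)\|_\infty^3\leq Ct^{-3/4}\min\{\eta,Mt^{-1/4}\}^3.
\]
Thus both $t\|g(t)\|_\infty$ and $\int_0^{t_0}\|g\|_\infty dt$ are at most $C\eta^2M$. Duhamel's formula gives $M\leq C\|w_0\|_\infty+C\eta^2M$, so $M\leq C\|w_0\|_\infty$. By Lemma \ref{lem:C1} again, $\|w(t_0)\|_{C^{9/2}}\leq C\|w_0\|_\infty\leq C\eta$.

The lowest eigenvalue of $\cA$ on functions of mean zero is $\mu_1:=2+\lambda$. The principle of linearized stability \cite{Lunardi}, applied to $w-[w]$, gives $\|w'(t)\|_{C^3}\leq C\|w_0\|_\infty e^{-\mu_1t/2}$ for $t\geq t_0$. Hence $\|g(t)\|_\infty\leq C\eta^2\|w_0\|_\infty e^{-3\mu_1t/2}$ for $t\geq t_0$, and
\[
\int_0^\infty e^{\mu_1t}\|g\|_\infty\,dt\leq C\eta^2\|w_0\|_\infty.
\]
Both assertions now follow from Duhamel's formula, since $\mu_1$ is simple on odd functions.
\end{proof}

Let $\cB$ be the set of $C^6$-cells $\omega$ whose free flow converges smoothly to a line $\{\Im z=d(\omega)\}$. By Lemma \ref{lem:line} (i) and continuous dependence, $\cB$ is open and $d$ is continuous on $\cB$. Moreover, the height and the unit tangent converge uniformly for $\omega$ in a compact subset of $\cB$.

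The next lemma says that a fine corrugation by cells of $\cB$ disappears quickly. From now on $\eps=1/n$, where $n$ runs through a sequence of odd integers tending to infinity.

\begin{lemma}\label{lem:flatten}
Let $\lambda\geq0$ and let $\Gamma$ be a smoothly parametrized periodic curve. Suppose that $\Gamma_\eps-\Gamma\to0$ in $C^7(\TT;\CC)$ and $\zeta_\eps\to\zeta_0$ in $C^6(\TT^2;\CC)$, and that $\omega_x(y):=y+\zeta_0(x,y)$ belongs to $\cB$ for every $x$. Let $\gamma_\eps$ solve \eqref{eq:flow} with
\[
\gamma_\eps(x,0)=\Gamma_\eps(x)+\eps\Gamma_\eps'(x)\zeta_\eps(x,x/\eps).
\]
Then for every $\eta>0$ there is $\tau>0$ such that, for small $\eps$, at time $\eps^4\tau$ and for all $x$,
\[
|\gamma_\eps-\Gamma_\eps|\leq C_\tau\eps,\qquad
|T_{\gamma_\eps}-T_\Gamma|\leq\eta,\qquad
\Big|\Im\frac{\gamma_\eps-\Gamma_\eps}{\eps\Gamma'}-d(\omega_x)\Big|\leq\eta.
\]
In particular, if $\eta$ is small, then $\gamma_\eps(\cdot,\eps^4\tau)$ is a normal graph over $\Gamma$ of $C^1$-norm at most $C\eta$ for small $\eps$.
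\end{lemma}

\begin{proof}
Let $\omega_x(y,t)$ be the free flow of $\omega_x$. Choose $\tau$ so that, for all $x$, the curve $\omega_x(\cdot,|\Gamma'(x)|^{-4}\tau)$ has height within $\eta/2$ of $d(\omega_x)$ and unit tangent within $\eta/2$ of $1$.

Take any points $x_\eps$, and pass to a subsequence with $x_\eps\to x_0$ and $x_\eps/\eps\to y_0$ in $\TT$. It suffices to show that the $\eps^2\lambda$-elastic flows
\[
\eps^{-1}\big(\gamma_\eps(x_\eps+\eps y,\eps^4t)-\Gamma_\eps(x_\eps)\big)
\]
converge locally, together with their unit tangents, to the free flow
\[
\Gamma'(x_0)\big(\omega_{x_0}(y_0+y,|\Gamma'(x_0)|^{-4}t)-y_0\big)
\]
for $t\leq\tau$. At $t=0$ the convergence holds in $C^6_{\rm loc}$.

Let $R-1$ bound $\|k\|_{C^{7/2}}$ for the rescaled initial curves and for all the limit flows on $[0,\tau]$. The local theory, the Arzel\`a--Ascoli theorem and uniqueness give the convergence on $[0,t_R]$, and it is smooth at positive times. Since the base points are arbitrary, the rescaled flows satisfy $\|k\|_{C^{7/2}}\leq R$ at time $\min\{t_R,\tau\}$ for small $\eps$. Finitely many repetitions reach $\tau$.
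\end{proof}

\subsection{Stationary solutions}

Let $W$ be the \emph{rectangular elastica}, scaled to be a cell with one period of curvature and parametrized with constant speed $\ell$. It is the stationary solution of the free flow with $F\equiv f_0$ for a constant $f_0>0$, that is,
\begin{equation}\label{eq:W}
k^2=f_0\cos\theta,\qquad 2k_s=-f_0\sin\theta.
\end{equation}
In each period $\theta$ decreases from a nondegenerate maximum $\pi/2$ to a nondegenerate minimum $-\pi/2$ and increases back. Since $\Re W$ is strictly increasing, $W$ is a bi-Lipschitz embedding of $\R$.

Write $W(y)=y+\zeta(y)$, and let $\nu(y)$ be the unit normal of $W$. Integrating $(k\sin\theta)_s=f_0(\cos^2\theta-\frac12\sin^2\theta)$ and $(k^3)_s=-\frac32f_0^2\sin\theta\cos\theta$, we find
\begin{equation}\label{eq:drag}
[\langle z,\nu\rangle\nu]=\mathsf{M}z:=\tfrac23\Re z+\tfrac i3\Im z\qquad(z\in\CC).
\end{equation}

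The following energy barrier uses a primitive of $\sqrt{\cos\theta}$, a device familiar from the theory of elastic graphs \cite{DG}.

\begin{lemma}\label{lem:barrier}
A $C^6$-cell with $\osc\theta=\pi$ satisfies $B\geq B(W)$. A $C^6$-cell with $\osc\theta<\pi$ and $B<B(W)$ belongs to $\cB$.
\end{lemma}

\begin{proof}
Let the range of $\theta$ be $[\theta_0-\vartheta,\theta_0+\vartheta]$ with $\vartheta\leq\pi/2$. Since $\int\cos(\theta-\theta_0)\,ds=2\pi\cos\theta_0\leq2\pi$, the Cauchy--Schwarz inequality gives
\[
\sqrt{2\pi B}\geq\int|k|\sqrt{\cos(\theta-\theta_0)}\,ds\geq2\int_{-\vartheta}^{\vartheta}\sqrt{\cos\varphi}\,d\varphi.
\]
By \eqref{eq:W}, equality holds for $W$. This proves the first assertion.

Under the second hypothesis it follows that $\vartheta\leq\vartheta_0<\pi/2$ along the free flow, and hence $2\pi\leq L\leq2\pi/\cos\vartheta_0$. By Lemma \ref{lem:known} (i), the flow subconverges to a cell with constant $F$ and $\osc\theta<\pi$. At the extrema of its angle we have $\langle F,T\rangle=k^2=0$. If the angle were not constant, this would give $F=0$ and so $k\equiv0$, a contradiction. Thus the limit is a line, and Lemma \ref{lem:line} (i) applies.
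\end{proof}

The linearization of $G$ at $W$ in the direction $u\nu$ is the formally self-adjoint operator
\[
\cL u=2u_{ssss}+5(k^2u_s)_s+(6k_s^2-k^4)u,\qquad\partial_s=\ell^{-1}\partial_y.
\]
The instability of $W$ is known (see e.g.\ \cite{DGNWW}). We need it in the form (ii) below.

\begin{lemma}\label{lem:Jacobi}
The operator $\cL$ has the following properties.
\begin{enumerate}
\item The bounded solutions of $\cL u=0$ on $\R$ are spanned by $\Re\nu$ and $\Im\nu$.
\item There are $\mu>0$ and $\phi\in C^\infty(\TT)$ with $\cL\phi=-\mu\phi$ such that, for every $C_0$ and all sufficiently small $\rho>0$,
\[
\|u-\rho\phi\|_{C^6(\TT)}\leq C_0\rho^2\quad\Longrightarrow\quad W+u\nu\in\cB.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Similarities preserve the equation $G=0$, so $\langle z+z'W,\nu\rangle$ solves $\cL u=0$ for all $z,z'\in\CC$. This function is unbounded unless $z'=0$, and it vanishes identically only if also $z=0$. Hence these are all the solutions, and (i) follows.

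Since $2k_{ss}=-k^3$, we have $\int k^2k_s^2\,ds=\frac16\int k^6ds$ and $\int k\cL k\,ds=-\frac13\int k^6ds<0$. So $\cL$ has a periodic eigenfunction $\phi$ with eigenvalue $-\mu<0$. As $W$ is critical for $B$,
\begin{equation}\label{eq:down}
B(W+u\nu)<B(W)\quad\text{if $u=\rho\phi+o(\rho)$ in $C^6$ and $\rho\neq0$ is small}.
\end{equation}
The extrema of $\theta$ are nondegenerate. Hence $O(u):=\osc\theta_{W+u\nu}$ is of class $C^1$ near $0\in C^6(\TT)$, and $O'(0)u$ is the difference of the values of $u_s$ at the two extrema. In particular $O'(0)\neq0$. If $O'(0)\phi=0$, the implicit function theorem gives $u=\rho\phi+o(\rho)$ with $O(u)=\pi$. This contradicts \eqref{eq:down} and Lemma \ref{lem:barrier}. We can therefore choose the sign of $\phi$ so that $O'(0)\phi<0$. Now (ii) follows from \eqref{eq:down} and Lemma \ref{lem:barrier}.
\end{proof}

\subsection{The modulation equation}

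We solve \eqref{eq:intro} near a line ($\chi=0$) and near an expanding circle ($\chi=1$). With a new time variable $\sigma$, let
\[
c^0:=x\quad(\chi=0),\qquad c^0:=e^{\sigma+ix}\quad(\chi=1),\qquad c:=c^0+c^0_x\,q,
\]
where $q(x,\sigma)\in\CC$ is $2\pi$-periodic in $x$. Set $\alpha:=q_x+i\chi q$ and
\begin{equation}\label{eq:abv}
a:=\frac{c_x}{c^0_x}=1+\alpha,\qquad
b:=\frac{c_{xx}}{c_x}=i\chi+\frac{a_x}{a},\qquad
v:=\frac{c_\sigma}{c^0_x}=-i\chi+q_\sigma+\chi q.
\end{equation}
For $d\tau=e^{4\chi\sigma}d\sigma$, equation \eqref{eq:intro} becomes
\begin{equation}\label{eq:macro}
\cM(q):=|a|^4\frac va-\bar b=0.
\end{equation}
We have $\cM(0)=0$. For $q=q_1+iq_2$ the linearization at $0$ is
\begin{equation}\label{eq:macrolin}
\cM'q=(q_{1,\sigma}-q_{1,xx})+i(q_{2,\sigma}+q_{2,xx}+4\chi q_2-2\chi q_{1,x}).
\end{equation}
On modes $e^{z\sigma+ipx}$ this is a triangular matrix $\cM'(z,p)$ with diagonal entries $z+p^2$ and $z-p^2+4\chi$. Hence
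\begin{equation}\label{eq:symbol}
|\cM'(z,p)^{-1}|\leq C(1+|z|+p^2)^{-1}\qquad(\Re z=\tfrac12,\ p\in\mathbf{Z}).
\end{equation}
We fix the following solution of $\cM'q^*=0$:
\[
q^*:=\begin{cases}
-i\big(e^{\sigma}\cos x+\frac14e^{4\sigma}\cos2x\big)&(\chi=0),\\
-i\big(e^{5\sigma}\cos3x+e^{12\sigma}\cos4x\big)&(\chi=1).
\end{cases}
\]

Let $m:=10$. On the time intervals $\R$ and $\R_-:=(-\infty,0)$ define
\[
\|f\|_{Y_0}^2:=\int e^{-\sigma}\|f(\sigma)\|_{H^m(\TT)}^2d\sigma,\qquad
\|q\|_{X_0}:=\|q\|_{Y_0}+\|q_\sigma\|_{Y_0}+\|q_{xx}\|_{Y_0}.
\]
The $X_0$-norm controls $\sup_\sigma e^{-\sigma/2}\|q(\sigma)\|_{H^{m+1}}$.

\begin{lemma}\label{lem:macro}
There is $r_1>0$ such that, for all small $|\delta|$, the equation
\begin{equation}\label{eq:macrofix}
\cM'\tilde q=\mathbf{1}_{\R_-}\big(\cM'q-\cM(q)\big),\qquad q:=\delta q^*+\tilde q,
\end{equation}
has a unique solution with $\|\tilde q\|_{X_0(\R)}\leq r_1$. The function $q=\delta q^*+O(\delta^2)$ solves \eqref{eq:macro} on $\R_-$. It depends smoothly on $\delta$ in $X_0(\R_-)$, as do all its $x$-derivatives.
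\end{lemma}

\begin{proof}
By \eqref{eq:symbol} and Plancherel's theorem, $\cM':X_0(\R)\to Y_0(\R)$ is invertible. Since $H^m$ is an algebra, $\cM:X_0(\R_-)\to Y_0(\R_-)$ is analytic near $0$. So the implicit function theorem applies, with $\delta q^*\in X_0(\R_-)$ as parameter. The equation commutes with translations in $x$, and the translates of $q^*$ depend smoothly on the shift. This gives the assertion on $x$-derivatives.
\end{proof}

We denote by $\Gamma^\delta:=c(\cdot,0)$ the final curve of this solution. It is a smooth closed curve if $\chi=1$ and a smooth cell if $\chi=0$.

\subsection{Two-scale argument for corrugated flows}

We now show that elastic flows can follow the above solution up to $\sigma=0$ and then lose their corrugation.

\begin{proposition}\label{prop:main}
There is $\delta_0>0$ with the following property. Let $\chi\in\{0,1\}$, $|\delta|\leq\delta_0$ and $\lambda\geq0$. Then there are smooth periodic curves $\gamma_j$ and times $t_j>0$ \textup{($j\geq1$)}, and a time $t_0>0$, such that the $\lambda$-elastic flow of $\gamma_j$ at time $t_j$ converges smoothly to that of $\Gamma^\delta$ at time $t_0$. Moreover,
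\begin{enumerate}
\item if $\chi=0$, the $\gamma_j$ are cells and $\max|\Im\gamma_j|\to0$;
\item if $\chi=1$, the $\gamma_j$ are closed and embedded, and $\max|\gamma_j|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in seven steps. Constants $C$ do not depend on $\eps$, $\delta$, $\lambda$, or the parameter $\rho$ introduced below.

\emph{Step 1: The ansatz.}
Let $D:=\eps\partial_x$. Functions of $y$ are evaluated at $y=x/\eps$, and $\cL$ acts on functions of $x$ with $D$ in place of $\partial_y$. With $A:=3f_0/\ell$, we look for a flow of the form
\begin{equation}\label{eq:ansatz}
\gamma=c+\eps c_x(\zeta+\eps u\nu),\qquad dt=A^{-1}\eps^2e^{4\chi\sigma}d\sigma,
\end{equation}
where $c=c^0+c^0_xq$ and $u(x,\sigma)$ is real and periodic in $x$. In the notation \eqref{eq:abv} we have $\gamma_x=c_xZ$ and $\gamma_\sigma=c_x\Upsilon$, where
\begin{align*}
Z&=W'+\eps D(u\nu)+\eps b(\zeta+\eps u\nu),\\
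\Upsilon&=a^{-1}\big(v+(Dv+i\chi\eps v)(\zeta+\eps u\nu)\big)+\eps^2u_\sigma\nu.
\end{align*}
Let $J:=(u,Du,\dots,D^4u,b,Db,\dots,D^3b)$. Since $D^j\gamma_x=c_x(D+\eps b)^jZ$, we can write
\[
\eps|c_x|k=\cK(y,\eps J),\qquad\eps^3|c_x|^3G=\cG(y,\eps J).
\]
The functions $\cK$ and $\cG$ do not depend on $\eps$. They are smooth and periodic in $y$, and real-analytic near $0$ in the second argument. The function $\cK$ does not involve $(D^3u,D^4u)$. The function $\cG$ is affine in this pair, because $G$ is affine in $(\gamma_{xxx},\gamma_{xxxx})$. Also $\cG(y,0)=0$, and the linear part of $\cG(y,\cdot)$ has the form
\[
J\mapsto\cL u+\sum_{j=0}^3\langle\beta_j(y),D^jb\rangle.
\]
Multiplied by $\eps^2|c_x|^3$, the equation $\langle\gamma_t,N\rangle+G-\lambda k=0$ becomes
\begin{equation}\label{eq:E}
\cE:=A|a|^4\Big\langle\Upsilon,\frac{iZ}{|Z|}\Big\rangle+\frac1\eps\cG(y,\eps J)-\lambda\eps e^{2\chi\sigma}|a|^2\cK(y,\eps J)=0.
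\end{equation}

We need one identity for $\beta_0$. Take $\eps=1$, $u=0$ and $c=e^{bx}/b$ in \eqref{eq:ansatz}, where $b\neq0$ is a small constant. Then $\gamma(x+2\pi)=e^{2\pi b}\gamma(x)$. Hence $F(2\pi)=e^{2\pi(b-3\Re b)}F(0)$, while $F(0)=f_0+O(|b|)$. Integrating \eqref{eq:force} and comparing the terms linear in $b$, we get
\[
\ell\,[\langle\beta_0,b\rangle\nu]=f_0(b-3\Re b)=-3f_0\mathsf{M}\bar b.
\]
Together with \eqref{eq:drag}, this gives
\begin{equation}\label{eq:solv}
\big[\big(A\langle z,\nu\rangle+\langle\beta_0,b\rangle\big)\nu\big]=A\mathsf{M}(z-\bar b)\qquad(z,b\in\CC).
\end{equation}
By Lemma \ref{lem:Jacobi} (i) and the Fredholm alternative, there is therefore a smooth periodic $u^0(y)$ with
\[
A\langle-i\chi,\nu\rangle+\cL u^0+\langle\beta_0,i\chi\rangle=0.
\]
We write $u=u^0+\tilde u$ and regard $\cE$ as a function of $\Xi:=(q,\tilde u)$.

\emph{Step 2: Function spaces.}
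Every integer can be written uniquely as $p+nl$ with $|p|<n/2$. For $f$ on $\TT$ put
\[
f^\sharp(x,y):=\sum_{|p|<n/2}\sum_{l}\hat f(p+nl)e^{i(px+ly)},\qquad
\|f\|_\eps:=\|f^\sharp\|_{H^m(\TT)\otimes H^m(\TT)}.
\]
Then $f(x)=f^\sharp(x,x/\eps)$ and $\|f^\sharp\|_{C^9(\TT^2)}\leq C\|f\|_\eps$. We also have
\begin{equation}\label{eq:algebra}
\|fg\|_\eps\leq C\|f\|_\eps\|g\|_\eps.
\end{equation}
Indeed, $H^m\otimes H^m$ is an algebra, and $(fg)^\sharp$ is obtained from $f^\sharp g^\sharp$ by reducing $p$ modulo $n$. This reduction is at most three-to-one, does not increase $|p|$, and changes $l$ by at most $1$.

Call $f$ \emph{slow} if $f^\sharp$ does not depend on $y$. In that case $\|f\|_\eps$ is the $H^m$-norm and $\|Df\|_\eps\leq\|f\|_\eps$. On $\R$ or $\R_-$, let $\|f\|_Y^2:=\int e^{-\sigma}\|f\|_\eps^2d\sigma$. Let $X$ be the space of pairs $\Xi=(q,\tilde u)$ with $q$ slow, normed by
\[
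\|\Xi\|_X:=\|q\|_{X_0}+\|\tilde u\|_Y+\|\eps^2\tilde u_\sigma\|_Y+\|D^4\tilde u\|_Y.
\]
Applying $\sup|f|^2\leq2\|f\|_{L^2}\|f_\sigma\|_{L^2}$ to each Fourier coefficient of $e^{-\sigma/2}\Xi$, we get
\begin{equation}\label{eq:trace}
\sup_\sigma e^{-\sigma/2}\Big(\|q\|_{H^{m+1}}+\eps\sum_{j\leq2}\|D^j\tilde u\|_\eps\Big)\leq C\|\Xi\|_X.
\end{equation}

\emph{Step 3: The nonlinear estimate.}
By Step 1, $\cE$ is a finite sum $\sum_j\Phi_j(y,\Theta)\Psi_j$. Here
\[
\Theta:=(\alpha,\ \eps,\ Da,\dots,D^4a,\ \eps u,\ \eps Du,\ \eps D^2u),
\]
and the $\Psi_j$ are the real components of
\[
\chi,\quad\lambda\eps e^{2\chi\sigma},\quad v,\ Dv,\quad a_x,\dots,D^3a_x,\quad\eps^2u_\sigma,\quad u,\dots,D^4u.
\]
The $\Phi_j$ are fixed power series in $\Theta$, convergent in $C^m(\TT)$ for small $\Theta$.

Both $\Theta$ and $\Psi$ are affine in $\Xi$, and on $\R_-$ they have the following properties. At $\Xi=0$ we have $\|\Theta\|_\eps\leq C\eps$ and $\|\Psi\|_\eps\leq C$, provided $\lambda\eps\leq1$. Their linear parts are bounded from $X$ to $Y$, uniformly in $\eps$. By \eqref{eq:trace}, the linear part of $\Theta$ is also bounded in the norm $\sup_\sigma\|\cdot\|_\eps$. Finally, for every entry of $\Theta$ except $\alpha$, the linear part has norm $O(\eps)$ from $X$ to $Y$.

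If we drop the term with $\lambda$ and replace all entries of $\Theta$ except $\alpha$ by zero, then $\cE$ becomes
\[
\cE^\flat=A|a|^4\Big(\Big\langle\frac{v+\zeta Dv}{a},\nu\Big\rangle+\eps^2u_\sigma\Big)+\cL u+\langle\beta_0,b\rangle+\sum_{j=1}^3\Big\langle\beta_j,\frac{D^ja_x}{a}\Big\rangle.
\]
By the choice of $u^0$ we have $\cE^\flat(0)=0$. The derivative of $\cE^\flat$ at $0$ is
\[
\cP\Xi=A\big\langle\cM'q+\bar\alpha_x+\zeta D(q_\sigma+\chi q),\nu\big\rangle+(A\eps^2\partial_\sigma+\cL)\tilde u+\sum_{j=0}^3\langle\beta_j,D^j\alpha_x\rangle.
\]
The listed properties, the product rule and \eqref{eq:algebra} give, for $\Xi$ in a fixed small ball of $X(\R_-)$,
\begin{equation}\label{eq:nonlin}
\begin{gathered}
\sup_{\sigma<0}\|\cE(0)\|_\eps\leq C(1+\lambda)\eps,\\
\|\cE'(\Xi)-\cP\|_{X\to Y}\leq C\|\Xi\|_X+C(1+\lambda)\eps.
\end{gathered}
\end{equation}

\emph{Step 4: A uniform right inverse.}
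We claim that, for small $\eps$, the operator $\cP:X(\R)\to Y(\R)$ has a right inverse $\cR$ with $\|\cR\|\leq C$. No initial condition is imposed, which is why the unstable modes do no harm.

Regard $q$ as $\R^2$-valued and complexify. The operator $\cP$ preserves the factor $e^{z\sigma+ipx}$ in
\[
(q,\tilde u)=e^{z\sigma+ipx}(\hat q,\hat u(y)),\qquad\Re z=\tfrac12,\quad|p|<n/2,
\]
where $\hat q\in\CC^2$ and $\hat u$ is $2\pi$-periodic. By Plancherel's theorem it suffices to solve $\cP(\hat q,\hat u)=\hat h$ for each $(z,p)$, with
\begin{equation}\label{eq:fiber}
(1+|z|+p^2)|\hat q|+\eps^2|z|\|\hat u\|_{H^m}+\|\hat u\|_{H^{m+4}}\leq C\|\hat h\|_{H^m}.
\end{equation}
Put $\xi:=\eps p\in[-\frac12,\frac12]$. On $\hat u$ the operator $\cL$ acts as $\cL_\xi:=e^{-i\xi y}\cL e^{i\xi y}$, which is elliptic and self-adjoint on $\TT$.

Suppose first that $|\xi|+\eps^2|\Im z|\leq r_0$, where $r_0$ is a small constant. We restrict to $\hat u\perp\ker\cL_0$, and consider
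\[
\cP_0(\hat q,\hat u):=A\langle\cM'q+\bar\alpha_x,\nu\rangle+\langle\beta_0,\alpha_x\rangle+\cL_0\hat u,
\]
where the operators acting on $q$ are replaced by their symbols. Multiply $\cP_0(\hat q,\hat u)=\hat h$ by $\nu$ and average. By \eqref{eq:solv} the result is $A\mathsf{M}\cM'(z,p)\hat q=[\hat h\nu]$. This determines $\hat q$, and the Fredholm alternative then determines $\hat u$. By \eqref{eq:symbol}, $\cP_0$ is invertible with the bound \eqref{eq:fiber}.

The difference $\cP-\cP_0$ consists of $A\eps^2z\hat u$, of $(\cL_\xi-\cL_0)\hat u$, and of terms bounded by $C|\xi|(1+|z|+p^2)|\hat q|$. Its norm is thus $O(r_0+\eps^2)$ with respect to the left side of \eqref{eq:fiber}. We fix $r_0$ so small that the Neumann series converges.

Suppose next that $|\xi|+\eps^2|\Im z|>r_0$. Then we take $\hat q=0$. By Lemma \ref{lem:Jacobi} (i), $\cL_\xi$ has no kernel for $0<|\xi|\leq\frac12$. By compactness, its inverse is uniformly bounded on $L^2$ for $r_0/2\leq|\xi|\leq\frac12$. Self-adjointness now shows that $(iA\eps^2\Im z+\cL_\xi)^{-1}$ is uniformly bounded on $L^2$ throughout the present range. The remaining term $A\eps^2/2$ is a small perturbation. The spectral theorem and elliptic regularity give \eqref{eq:fiber}.

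Taking the real part of the resulting operator proves the claim.

\emph{Step 5: Construction of an exact solution.}
Let $\rho>0$ be small and $|\delta|\leq\rho^2$. With $\mu,\phi$ from Lemma \ref{lem:Jacobi}, put
\[
\Xi^*:=(\delta q^*,u^*),\qquad u^*:=\rho\,\eps^{-1}e^{\mu\sigma/(A\eps^2)}\phi(y).
\]
The term $u^*$ will cause the collapse. It satisfies $\cP(0,u^*)=0$. Its amplitude $\rho/\eps$ is compensated in $L^2$ by its time scale $\eps^2$. Hence, on $\R_-$,
\[
\|\Xi^*\|_X\leq C\rho,\qquad\|\cP\Xi^*\|_Y\leq C\rho^2.
\]
For $h\in Y(\R)$ with $\|h\|_Y\leq\rho$, let $\Xi:=\Xi^*+\cR h$ on $\R_-$, and consider the map
\[
h\mapsto-\mathbf{1}_{(-\log n,0)}\big(\cE(\Xi)-\cP\Xi+\cP\Xi^*\big).
\]
By \eqref{eq:nonlin} we have $\|\mathbf{1}_{(-\log n,0)}\cE(0)\|_Y\leq C(1+\lambda)\eps^{1/2}$. If $\eps$ is small depending on $\rho$ and $\lambda$, then \eqref{eq:nonlin} shows that the map has Lipschitz constant at most $C\rho$ and takes values of norm at most $C\rho^2$. It therefore has a fixed point, which satisfies
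\[
\cE(\Xi)=0\quad\text{for }-\log n<\sigma<0,\qquad\|\cR h\|_{X(\R)}\leq C_0\rho^2.
\]
By \eqref{eq:trace} we may also assume that
\begin{equation}\label{eq:final}
\|\eps u^\sharp(x,y,0)-\rho\phi(y)\|_{C^9(\TT^2)}\leq C_0\rho^2.
\end{equation}
Here $C_0$ does not depend on $\rho,\delta,\lambda,\eps$. We now fix $\rho$ so small that $C_0\rho^2\leq r_1$, that Lemma \ref{lem:Jacobi} (ii) applies, and that Lemma \ref{lem:macro} applies for $|\delta|\leq\delta_0:=\rho^2$.

For fixed $\eps$, the family \eqref{eq:ansatz} consists of immersions. It is continuous in time with values in $H^m$, has $\gamma_t\in L^2(H^m)$, and has normal velocity $-G+\lambda k$. Written locally in time as a normal graph over a smooth curve, it is a classical solution, and hence smooth. Thus it is a reparametrized $\lambda$-elastic flow, which we call $\gamma_\eps$.

\emph{Step 6: Identification of the limit.}
Let $\eps\to0$. Along a subsequence, the first component of $\cR h$ converges weakly in $X_0(\R)$ to some $\tilde q$ of norm at most $r_1$. We show that $\tilde q$ solves \eqref{eq:macrofix}.

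Work on a compact subinterval of $\R_-$. The functions $a^{\pm1}$ are uniformly bounded, and they converge strongly in $L^2$ by the Aubin--Lions lemma. By Step 3, $\cE^\flat=\cE^\flat-\cE\to0$ in $L^1$. We integrate $\cE^\flat$ against $\psi(x,\sigma)\nu(x/\eps)$, where $\psi$ is a real test function, and examine each term.

The terms containing $Dv$, or $D^ja_x$ with $j\geq1$, are $O(\eps)$, because $v$ and $a_x$ are slow and bounded in $L^2(H^m)$. The term $\cL u$ contributes $\iint u\,\cL(\psi\nu)=O(\eps)$, because $\cL\nu=0$. The functions $\eps^2u_\sigma\nu$ are bounded in $L^2$ and tend to zero as distributions, so their contribution also vanishes. There remains
\[
\iint\psi\,\big(A\langle|a|^4v/a,\nu\rangle+\langle\beta_0,b\rangle\big)\nu\,dx\,d\sigma.
\]
Since $|a|^4v/a$ and $b$ are bounded in $L^2(H^1)$, we may replace the periodic coefficients by their means, with error $O(\eps)$. By \eqref{eq:solv}, the limit satisfies $\cM(\delta q^*+\tilde q)=0$ on $\R_-$.

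For $\sigma>0$ we have $\cP\cR h=0$, and the same test gives $\cM'\tilde q=0$ there. This proves \eqref{eq:macrofix}. By uniqueness in Lemma \ref{lem:macro} and by \eqref{eq:trace}, the curves $c(\cdot,0)$ converge to $\Gamma^\delta$ in $C^7$.

\emph{Step 7: Collapse, and the initial curves.}
By \eqref{eq:final}, the functions $\zeta_\eps:=\zeta(y)+\eps u^\sharp(x,y,0)\nu(y)$ subconverge in $C^6(\TT^2)$. By Lemma \ref{lem:Jacobi} (ii), all cells of the limit belong to $\cB$. So Lemma \ref{lem:flatten} applies to the continuation of $\gamma_\eps$ beyond $\sigma=0$. We obtain $\eps_j\to0$ such that $\gamma_{\eps_j}$ is, at some time, a normal graph over $\Gamma^\delta$ whose $C^1$-norm tends to zero. Lemma \ref{lem:C1} gives the asserted smooth convergence a time $t_0$ later.

Let $\gamma_j$ be the curve $\gamma_{\eps_j}$ at $\sigma=1-\log n$. At this time \eqref{eq:trace} shows that $\|q\|_{C^2}$, $\eps u$ and $\eps Du$ are $O(\eps^{1/2})$. This gives (i), and also $\max|\gamma_j|\to0$ in (ii).

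It remains to check embeddedness when $\chi=1$. We have $e^{-\sigma}\gamma_j=e^{ix}(1+iq)+O(\eps)$, and the first term is uniformly bi-Lipschitz on $\TT$. Thus two parameters with the same image lie within distance $C\eps$ of a common point $x_0$. On this interval $e^{-\sigma}\gamma_j'=ie^{ix_0}W'(x/\eps)+o(1)$. Since $W$ is bi-Lipschitz, the two parameters coincide for large $j$.
\end{proof}

\section{Construction of migrating elastic flows}

\subsection{Closed curves}

In this subsection all curves are closed with rotation number one. For $\lambda>0$ let $Q_\lambda(\gamma)$ be the center of the limit circle in Lemma \ref{lem:known} (ii). To locate it we use the curvature oscillation and the Steiner point,
\[
K:=LB-4\pi^2\geq0,\qquad S:=\frac1{2\pi}\int\gamma k\,ds.
\]
For the free flow, estimates like the following appear in \cite{AWo,Novaga}. We need constants that are uniform in $\lambda$.

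\begin{lemma}\label{lem:circle}
There are absolute constants $K_0,C>0$ such that, along any $\lambda$-elastic flow or curve shortening flow, $K\leq K_0$ implies $|\dot S|\leq-CL\dot K$. Consequently,
\begin{equation}\label{eq:center}
|Q_\lambda-S|\leq C(L+B/\lambda)K\qquad\text{if }K<K_0,
\end{equation}
and $Q_\lambda$ is continuous in the smooth topology.
\end{lemma}

\begin{proof}
It suffices to prove the inequality for the normal velocities $V=k$ and $V=-G$ separately. By scaling we may assume $L=2\pi$ at the time considered. Write $k=1+f$, and let $\|\cdot\|$ be the $L^2$-norm, so that $[f]=0$ and $K=2\pi\|f\|^2$. Expanding $\int e^{i\theta}ds=0$ shows that the Fourier modes $\pm1$ of $f$ are $O(\|f\|^2)$.

We have $\dot K=2\pi\int HV\,ds$, where
\[
H:=G-(B/L)k=2f_{ss}+2f+O(\|f\|\|f\|_{H^1})\quad\text{in }L^2.
\]
For small $\|f\|$ it follows that
\begin{align*}
\int Hk&=\int(k^4-2k_s^2)-\frac{B^2}{L}\\
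&=\int(4f^2-2f_s^2)+O(\|f\|\|f\|_{H^1}^2)\leq-C^{-1}\|f\|_{H^1}^2,\\
-\int HG&=-\int H^2-\frac BL\int Hk\\
&=-\int(4f_{ss}^2-10f_s^2+8f^2)+O(\|f\|\|f\|_{H^2}^2)\leq-C^{-1}\|f\|_{H^2}^2.
\end{align*}
On the other hand, $\partial_t(k\,ds)=V_{ss}\,ds$ gives $\pi\dot S=\int kVN$. Since $\int N=\int kN=\int GN=0$, this equals $\int f^2N$ for $V=k$ and $\int f(1-G)N$ for $V=-G$. These are $O(\|f\|^2)$ and $O(\|f\|_{H^2}^2)$ respectively, which proves the inequality.

Since $L+B/\lambda$ is nonincreasing, integration gives \eqref{eq:center}. Continuity follows from \eqref{eq:center} at a large time, together with continuous dependence up to that time.
\end{proof}

By \cite{GH}, the curve shortening flow shrinks a convex curve $\Gamma$ to a point $Q_\infty(\Gamma)$. If $K(\Gamma)<K_0$, then
\begin{equation}\label{eq:Qlimit}
\lim_{\lambda\to\infty}Q_\lambda(\Gamma)=Q_\infty(\Gamma).
\end{equation}
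Indeed, let $\Gamma_t$ be the curve shortening flow. Lemma \ref{lem:known} (iii) and \eqref{eq:center} give $\limsup_{\lambda\to\infty}|Q_\lambda(\Gamma)-S(\Gamma_t)|\leq CL(\Gamma_t)$. It remains to let $t$ tend to the extinction time.

The solution of Lemma \ref{lem:macro} with $\chi=1$ emanates from the origin. The key point is that its final curve shrinks to a different point.

\begin{lemma}\label{lem:shift}
For $\chi=1$ we have $Q_\infty(\Gamma^\delta)=-\frac{262}{165}\delta^2+o(\delta^2)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Write $c=e^{\sigma+ix}(1+g)$, so that $g=iq$ and $a=1+g-ig_x$. Then \eqref{eq:macro} reads
\[
1+g+g_\sigma=a^{-1}\bar a^{-2}+i\bar a_x\,a^{-1}\bar a^{-3}.
\]
The quadratic part of the right side is $\alpha^2+2\alpha\bar\alpha+3\bar\alpha^2-i\bar\alpha_x(\alpha+3\bar\alpha)$. For real $g$ it equals $6g^2+4gg_{xx}+2ig_xg_{xx}$.

Expand $g=\delta g_1+\delta^2(g_2+ig_3)+O(\delta^3)$, where $g_1=e^{5\sigma}\cos3x+e^{12\sigma}\cos4x$ and $g_2,g_3$ are real. By \eqref{eq:macrolin},
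\[
g_{3,\sigma}-g_{3,xx}=2g_{1,x}g_{1,xx},\qquad
g_{2,\sigma}+g_{2,xx}+4g_2+2g_{3,x}=6g_1^2+4g_1g_{1,xx}.
\]
The first Fourier modes of the right sides are $-12e^{17\sigma}\sin x$ and $-44e^{17\sigma}\cos x$. The homogeneous solutions in this mode have rates $-1$ and $-3$, so they do not lie in $X_0(\R_-)$. Hence the first modes of $g_3$ and $g_2$ are $-\frac23e^{17\sigma}\sin x$ and $-\frac{32}{15}e^{17\sigma}\cos x$.

The support function of $\Gamma^\delta$ in the direction $e^{i\vartheta}$ is
\[
h=1+\delta g_1+\delta^2\big(g_2+\tfrac12g_{1,x}^2\big)+O(\delta^3),
\]
evaluated at $(x,\sigma)=(\vartheta,0)$. The first mode of $g_{1,x}^2$ is $12\cos\vartheta$. Since $S=2[he^{i\vartheta}]$,
\[
S(\Gamma^\delta)=\big(6-\tfrac{32}{15}\big)\delta^2+O(\delta^3)=\tfrac{58}{15}\delta^2+O(\delta^3).
\]

Under the curve shortening flow, $h_t=-1/r$ with $r:=h+h_{\vartheta\vartheta}$. Put $R:=\sqrt{1-2t}$. On compact subintervals of $[0,\frac12)$, linearization gives
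\[
r=R+\delta r_1+O(\delta^2),\qquad r_1=-8R^8\cos3\vartheta-15R^{15}\cos4\vartheta.
\]
Since $[re^{i\vartheta}]=0$, we obtain
\[
\dot S=-2[e^{i\vartheta}/r]=-2\delta^2R^{-3}[r_1^2e^{i\vartheta}]+O(\delta^3)=-120\,\delta^2R^{20}+O(\delta^3).
\]
So $S$ changes by $-\frac{60}{11}(1-R^{22})\delta^2+O(\delta^3)$ up to a fixed time $t<\frac12$. As $K(\Gamma^\delta)=O(\delta^2)$, Lemma \ref{lem:circle} bounds its later change by $CR\delta^2$ for small $\delta$, with $C$ independent of $t$. Letting $\delta\to0$ and then $R\to0$, we find $\delta^{-2}Q_\infty(\Gamma^\delta)\to\frac{58}{15}-\frac{60}{11}=-\frac{262}{165}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By scaling and translation, we may assume that $\lambda=1$ and that $U$ is a disc centered at the origin.

Fix a small $\delta\neq0$ with $Q_\infty(\Gamma^\delta)\neq0$. By \eqref{eq:Qlimit} there is $\lambda'$ with $\sqrt{\lambda'}\,|Q_{\lambda'}(\Gamma^\delta)|>|p|$. Let $\gamma_j$ be given by Proposition \ref{prop:main} for $\chi=1$ and the parameter $\lambda'$. The function $Q_{\lambda'}$ is continuous and constant along the flow, so $Q_{\lambda'}(\gamma_j)\to Q_{\lambda'}(\Gamma^\delta)$. For large $j$, the embedded curve $\gamma:=\sqrt{\lambda'}\,\gamma_j$ therefore lies in $U$ and satisfies $|Q_1(\gamma)|>|p|$.

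We can join $\gamma$ to a circle centered at the origin through smooth embedded curves in $U$. For instance, follow the curve shortening flow until the curve is strictly convex \cite{Grayson}, and then interpolate support functions. For the circle we have $Q_1=0$. Hence some curve on this path satisfies $|Q_1|=|p|$, and a rotation of it satisfies $Q_1=p$.

For the last assertion, take $U\subset H_+^\circ$ and $\Im p<-\lambda^{-1/2}$.
\end{proof}

\subsection{Open curves}

We first construct a migrating periodic curve.

\begin{lemma}\label{lem:cell}
There is a smooth cell $\omega_*\in\cB$, contained in $H_+^\circ$, with $d(\omega_*)<0$.
\end{lemma}

\begin{proof}
Take $\chi=0$ in Lemma \ref{lem:macro}, and write $a=e^{l+i\theta}$. From $a_\sigma=v_x$ and $v=ae^{-4l}\bar b$ we get
\[
l_\sigma=(e^{-4l}l_x)_x+e^{-4l}(l_x^2+\theta_x^2).
\]
Here $\theta_x=\delta k_1+O(\delta^2)$ with $k_1:=e^\sigma\cos x+e^{4\sigma}\cos2x$, and $l=\delta^2l_2+O(\delta^3)$. Thus $l_{2,\sigma}=l_{2,xx}+k_1^2$. Since $l_2$ decays as $\sigma\to-\infty$, its first and second modes are $\frac16e^{5\sigma}\cos x$ and $\frac1{12}e^{2\sigma}\cos2x$.

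The mean height $[\Im c\,\Re c_x]$ tends to zero as $\sigma\to-\infty$. Its derivative is
\[
[\Im(\bar av)]=-[e^{-2l}\theta_x]=2\delta^3[l_2k_1]+O(\delta^4)=\tfrac14\delta^3e^{6\sigma}+O(\delta^4),
\]
with errors measured in $L^1(\R_-)$. Hence $\Gamma^\delta$ is the graph of a function $w_0$ with
\[
[w_0]=\tfrac1{24}\delta^3+O(\delta^4),\qquad w_0''=\delta(\cos x+\cos2x)+O(\delta^2).
\]

By Lemma \ref{lem:line}, $\Gamma^\delta\in\cB$ for small $\delta$. On bounded time intervals its free flow has $k=\delta(e^{-2t}\cos x+e^{-32t}\cos2x)+O(\delta^2)$, and so
\[
\frac d{dt}[w]=-\frac1{2\pi}\int k^3ds=-\tfrac34\delta^3e^{-36t}+O(\delta^4).
\]
For $t\geq1$ we have $|k|\leq C|\delta|e^{-t}$. By dominated convergence,
\[
d(\Gamma^\delta)=\big(\tfrac1{24}-\tfrac1{48}\big)\delta^3+o(\delta^3).
\]
Fix a small $\delta<0$, so that $d(\Gamma^\delta)<0$. For large $j$, the cells $\gamma_j$ of Proposition \ref{prop:main} with $\lambda=0$ belong to $\cB$. They satisfy $d(\gamma_j)\to d(\Gamma^\delta)$ and $\max|\Im\gamma_j|\to0$. So $\omega_*:=\gamma_j+\frac i2|d(\Gamma^\delta)|$, smoothly parametrized, has the required properties for large $j$.
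\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Since $\lambda\geq0$ is arbitrary, we may assume that $p_0=0$ and $p_1=\pi$. We parametrize over $[0,\pi]$.

\emph{Step 1: The initial curve.}
There is a smooth path $(\omega^\varsigma)_{0\leq\varsigma\leq1}$ in $\cB$ from the line $\omega^0(y)=y+i$ to $\omega^1=\omega_*$. To obtain it, follow the free flow of $\omega_*$ until it is a graph of small slope, and then interpolate linearly. After vertical translations for $0<\varsigma<1$, all these cells lie in $H_+^\circ$.

Let $r>0$ be small. For $r\leq x\leq\pi-r$ put $\zeta_0(x,y):=\omega^{\varsigma(x)}(y)-y$. Here $\varsigma(x)\in[0,1]$ is smooth, vanishes near $r$ and $\pi-r$, and equals $1$ on $[2r,\pi-2r]$. On the rest of $[0,\pi]$ put $\zeta_0:=i\psi(x)$. Here $\psi$ is smooth, equals $\sin x$ near $0$ and $\pi$, equals $1$ near $r$ and $\pi-r$, and satisfies $0<\psi\leq1$ except at $0$ and $\pi$. The rule $\zeta_0(-x,-y)=-\zeta_0(x,y)$ extends $\zeta_0$ smoothly to $\TT^2$.

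All cells $\omega_x(y)=y+\zeta_0(x,y)$ belong to $\cB$. The function $d_0(x):=d(\omega_x)$ is continuous, odd, and bounded independently of $r$. It equals $d(\omega_*)<0$ on $[2r,\pi-2r]$. We can therefore fix $r$ so that $[d_0\sin x]<0$.

Let $\gamma_\eps$ be the $\lambda$-elastic flow of the cell $x+\eps\zeta_0(x,x/\eps)$. By uniqueness, it keeps the symmetries $\gamma_\eps(-x,t)=-\gamma_\eps(x,t)$ and $\gamma_\eps(2\pi-x,t)=2\pi-\gamma_\eps(x,t)$. So its restriction to $[0,\pi]$ satisfies \eqref{eq:BC}. The initial curve maps $(0,\pi)$ into $H_+^\circ$ and meets $\Lambda_0$ transversally at both ends. These properties persist for a short time.

\emph{Step 2: Proof of migration.}
Let $\eta>0$ be small, and apply Lemma \ref{lem:flatten} with $\Gamma_\eps(x)=\Gamma(x)=x$. For small $\eps$, the flow is at some time the graph of an odd function $w_0$ with
\[
\|w_0'\|_\infty\leq2\eta,\qquad\|w_0-\eps d_0\|_\infty\leq2\eta\eps.
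\]
The coefficient in Lemma \ref{lem:line} (ii) then satisfies $a_1\leq\eps(2[d_0\sin x]+C\eta)$, with $C$ independent of $\eta$ and $\eps$. Choosing first $\eta$ and then $\eps$ small, we get $a_1<0$. Since $e^{(2+\lambda)t}w\to a_1\sin x$ in $C^1$, and $w$ vanishes at $0$ and $\pi$, we have $w<0$ on $(0,\pi)$ for all large $t$. Thus the arc eventually stays in $H_-^\circ$, and it converges to the segment.
\end{proof}

\begin{remark}
Our initial curves have large normalized energy $LB$, and the proof gives no explicit value for it. By \eqref{eq:center}, the limit center cannot be far from a closed curve of bounded size and energy when $LB$ is close to $4\pi^2$. We do not know the least value of $LB$ at which migration occurs.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:closed} uses $\lambda>0$ to shrink the curve after the collapse. It does not decide whether closed curves can migrate under the free flow, a question raised in \cite{MW}. The case $p_0=p_1$ of Theorem \ref{thm:open} is also not treated here.
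\end{remark}

\end{document}
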